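\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\alt}{Alt}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\soc}{Soc}
\newcommand{\F}{\mathbb{F}}
\newcommand{\X}{\mathfrak{X}}

\begin{document}

\title[Closures and composition factors: a short proof]{A short proof that $4$-closures preserve restrictions on nonabelian composition factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $k$-closure of a finite permutation group $G$ consists of the permutations that preserve every orbit of $G$ on $k$-tuples. Ponomarenko, Skresanov and Vasil'ev showed that, for $k\ge4$, taking the $k$-closure preserves every class of groups that contains the $\alt(25)$-free groups and is closed under subgroups, quotients and extensions. We give a short proof of their theorem which avoids Aschbacher's classification of linear groups.
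\end{abstract}

\maketitle

\section{Introduction}

All groups, sets and fields in this paper are finite.

Let $G\le\sym(\Omega)$ and let $k$ be a positive integer. A natural problem of computational group theory asks for the group of all permutations that preserve every $G$-invariant $k$-ary relation on $\Omega$. This group was introduced by Wielandt~\cite{W} and is called the \emph{$k$-closure} $G^{(k)}$ of $G$. Two groups are \emph{$k$-equivalent} if their orbits on $\Omega^k$ coincide. Thus $G^{(k)}$ is the largest permutation group $k$-equivalent to $G$, and $G\le G^{(k+1)}\le G^{(k)}$.

To compute a closure, it helps to know in advance which composition factors it can have. Wielandt showed that $2$-closures of $p$-groups are $p$-groups, and that $2$-closures of groups of odd order have odd order. O'Brien, Ponomarenko, Vasil'ev and Vdovin~\cite{OPVV} showed that $3$-closures of solvable groups are solvable, and this led to a polynomial-time algorithm for computing them~\cite{PV24}. The tools behind such algorithms~\cite{BCP,BL} apply more widely to \emph{$\alt(d)$-free} groups, those in which no quotient of a subgroup is isomorphic to $\alt(d)$.

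Call a class of groups \emph{complete} if subgroups, quotients and extensions of its members are again members. Our purpose is to give a short proof of the following theorem of Ponomarenko, Skresanov and Vasil'ev~\cite[Theorem~1.1]{PSV}.

\begin{theorem}\label{t:main}
Suppose that a complete class $\X$ contains every $\alt(25)$-free group. If a permutation group $G$ lies in $\X$ and $k\ge4$, then $G^{(k)}$ lies in $\X$.
\end{theorem}

The $\alt(d)$-free groups form a complete class for each $d\ge5$, which gives the most important special case.

\begin{corollary}
For $k\ge4$ and $d\ge25$, the $k$-closure of an $\alt(d)$-free permutation group is $\alt(d)$-free.
\end{corollary}

As noted in~\cite{PSV}, neither constant can be lowered: the $3$-closure of $\mathrm{AGL}_m(2)$ is $\sym(2^m)$, and the $4$-closure of $M_{24}$ is $\sym(24)$.

The original proof reduces to primitive groups by means of formulas for the closures of wreath products~\cite{KK,PV21}. It then reduces to affine groups, using the work of Liebeck, Praeger and Saxl on socles~\cite{LPS,PS} and Fawcett's theorem on bases of diagonal groups~\cite{F}. Its main part runs through Aschbacher's classes~\cite{A}, and relies on the description of their closures~\cite{XGLP}, on bounds for generation by conjugates~\cite{GS}, and on the solvable case~\cite{OPVV}.

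Apart from textbook facts, we keep four of the inputs of~\cite{PSV}: the Praeger--Saxl theorem on socles, the list of multiply transitive groups, the O'Nan--Scott theorem, and the solvability of outer automorphism groups of simple groups. In particular, our proof also depends on the classification of finite simple groups. It uses no result of~\cite{PSV}.

The strategy is as follows. If $G\le H$ are $k$-equivalent, then $G$ supplements the stabilizer in $H$ of any $k$ points. So equivalence passes to every other action whose tuples are determined by $k$ points of $\Omega$. Three pairs $\{a,b\}$, $\{b,c\}$, $\{c,d\}$ determine four points, and this one remark deals with permutations of the factors in product actions, diagonal actions and tensor products. In the affine case we do not classify the zero stabilizer. We choose a single normal subgroup $R$ of it, which is either a central product of quasisimple groups or a group of prime power order and class two, and we show that the automorphisms induced on $R$ form a group in~$\X$.

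Several ideas come from earlier work. Lemma~\ref{l:reduce} is a weak form of the closure formulas in~\cite{KK,OPVV,PV21}, and tuples are used to single out coordinates or tensor factors in~\cite{OPVV,PV21} and~\cite[Section~3]{PSV}. The passage from a linear group to a primitive almost simple action follows~\cite[Proposition~4.3]{PSV}. Counting fixed vectors to find a base is standard, see~\cite{LS} and~\cite[Section~4.1]{PSV}, and the commutator estimate we use for it is familiar from the theory of solvable linear groups~\cite{MW}.

Section~\ref{s:pre} contains the elementary lemmas and the quoted results. Section~\ref{s:lin} treats linear groups, and Section~\ref{s:proof} proves the theorem. In Section~\ref{s:end} we note that the same proof answers a question from~\cite{PSV} for large $d$.

\section{Preliminaries}\label{s:pre}

Groups act on the right, not necessarily faithfully. If $H$ acts on $\Omega$, then $H^\Omega$ is the induced permutation group and $H_x$ is the stabilizer of a point or tuple $x$. A \emph{base} is a tuple with trivial stabilizer. We say that $H$ \emph{preserves a product decomposition} if $\Omega$ can be identified with $\Delta^m$, where $|\Delta|\ge2$ and $m\ge2$, so that $H^\Omega\le\sym(\Delta)\wr\sym(m)$ in product action. Then $H$ permutes the $m$ coordinates, and the stabilizer of a coordinate acts on the corresponding copy of~$\Delta$.

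A subgroup $G\le H$ is $k$-equivalent to $H$ on $\Omega$ if and only if
\begin{equation}\label{e:fact}
H=H_xG\quad\text{for all }x\in\Omega^k.
\end{equation}
In that case $G_\alpha$ and $H_\alpha$ are $(k-1)$-equivalent for each $\alpha\in\Omega$. If $k\ge2$, then $G$ and $H$ preserve the same binary relations. Hence they preserve the same partitions, and also the same product decompositions, since $\sym(\Delta)\wr\sym(m)$ is the automorphism group of a Hamming graph.

\begin{lemma}\label{l:transfer}
Let $G\le H$ be $k$-equivalent on $\Omega$, where $k\ge2$, and let $A\le H$ act on a set $\Lambda$. Suppose that for each nonconstant tuple $y\in\Lambda^k$ there is $x\in\Omega^k$ with $H_x\le A_y$. Then $G\cap A$ and $A$ are $k$-equivalent on $\Lambda$.
\end{lemma}

\begin{proof}
For such $x$ and $y$ we have $A=A\cap H_xG=H_x(G\cap A)=A_y(G\cap A)$. If $|\Lambda|>1$, then the stabilizer of a constant tuple contains the stabilizer of a nonconstant one. So the criterion~\eqref{e:fact} applies.
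\end{proof}

\begin{lemma}\label{l:reduce}
Let $G\le H$ be $k$-equivalent on $\Omega$, where $k\ge2$.
\begin{enumerate}[{\rm(i)}]
\item Let $\Pi$ be an $H$-invariant partition of $\Omega$, and let $A$ be the stabilizer in $H$ of a class $\Delta\in\Pi$. Then $G$ and $H$ are $k$-equivalent on $\Pi$, and $G\cap A$ and $A$ are $k$-equivalent on $\Delta$.
\item Let $H$ preserve a product decomposition $\Omega=\Delta^m$, and let $A$ be the stabilizer in $H$ of a coordinate. Then $G\cap A$ and $A$ are $k$-equivalent on $\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
We apply Lemma~\ref{l:transfer}. For (i), an element that fixes a point also fixes its class. For (ii), given a nonconstant $y\in\Delta^k$, take $k$ points of $\Omega$ that form $y$ in the chosen coordinate and agree in every other coordinate. An element fixing these points fixes the only coordinate in which they differ, so it lies in $A_y$.
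\end{proof}

\begin{lemma}\label{l:path}
Let $G\le H$ be $4$-equivalent on $\Omega$, let $\alpha\in\Omega$, and let $H$ act on a set $\Gamma$ with $|\Gamma|\ge4$. Suppose that every $2$-element subset of $\Gamma$ is invariant under $H_{\alpha,\beta}$ for some $\beta\in\Omega$. Then $G$ and $H$ are $4$-equivalent on $\Gamma$.
\end{lemma}

\begin{proof}
Given distinct $a,b,c,d\in\Gamma$, choose points $\beta_1,\beta_2,\beta_3$ for the subsets $\{a,b\}$, $\{b,c\}$, $\{c,d\}$. The stabilizer of $(\alpha,\beta_1,\beta_2,\beta_3)$ fixes each of $a,b,c,d$. Now apply Lemma~\ref{l:transfer} with $A=H$.
\end{proof}

Here are the four results that we quote.

\begin{proposition}\label{p:known}
Let $H$ be a primitive permutation group of degree $n\ge25$.
\begin{enumerate}[{\rm(i)}]
\item {\rm\cite[Theorem~2]{PS}} Suppose that $H$ preserves no product decomposition, and that $G\le H$ is $k$-equivalent to $H$ for some $k\ge3$. Then $\soc(G)=\soc(H)$, or $G$ is $k$-transitive.
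\item {\rm\cite[Tables~7.3 and~7.4]{C}} If $H$ is $4$-transitive, then $H\ge\alt(n)$. If $H$ is $3$-transitive and almost simple, then its socle is $\alt(n)$ or $\PSL_2(n-1)$.
\item {\rm(O'Nan--Scott, see \cite[Chapter~4]{C})} If $H$ preserves no product decomposition, then it is affine, almost simple, or of diagonal type.
\end{enumerate}
Moreover, the outer automorphism group of every simple group is solvable.
\end{proposition}

From now on $\X$ is a class as in Theorem~\ref{t:main}. It contains the solvable groups, the group $\sym(24)$, and all groups of order prime to $19$. It also contains the groups $\PSL_2(q)$, because their Sylow $3$-subgroups are abelian and those of $\alt(25)$ are not. If a simple or quasisimple group $L$ lies in $\X$, then so does $\aut(L)$. This follows from the last assertion of Proposition~\ref{p:known}, since for quasisimple $L$ the group $\aut(L)$ embeds in $\aut(L/Z(L))$.

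\section{Closures of linear groups}\label{s:lin}

In this section vector spaces are over a prime field $\F_p$ unless another field is named.

\subsection{Quasisimple subnormal subgroups}

We first put the Praeger--Saxl theorem in a form that applies to arbitrary actions of almost simple groups.

\begin{lemma}\label{l:as}
Let $H$ be an almost simple group with socle $T\notin\X$, and let $G\in\X$ be a subgroup that is $3$-equivalent to $H$ on a set $\Omega$. Suppose that $\alpha\in\Omega$ is not fixed by $T$. Then $T\cong\alt(n)$ for some $n\ge25$, and $H_\alpha$ fixes a letter in the natural action of $H\le\sym(n)$ on $n$ letters.
\end{lemma}

\begin{proof}
We use induction on $|\Omega|$. The stabilizer of the orbit $\alpha^T$ contains $T$ and $H_\alpha$, so by Lemma~\ref{l:reduce}(i) we may assume that $T$ is transitive. Passing to a system of blocks can only enlarge $H_\alpha$, so by the same lemma we may assume that $H$ is primitive. The action is faithful, and $|\Omega|\ge25$ because $T\notin\X$.

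Suppose that $H$ preserves a product decomposition $\Omega=\Delta^m$. If $s$ is a prime divisor of $|\Delta|$, then $s^m$ divides $|T|$ but not $m!$. So the simple group $T$ fixes every coordinate. By Lemma~\ref{l:reduce}(ii) and induction, $T$ is alternating, and each copy of $\Delta$ has a $T$-equivariant map onto the set $\Sigma$ of letters. Two of these maps together send $\Omega$ onto $\Sigma^2$. This is impossible, as $T$ is transitive on $\Omega$ but not on $\Sigma^2$.

Since $T\not\le G$, Proposition~\ref{p:known}(i) now shows that $G$, and hence $H$, is $3$-transitive. As $\PSL_2(q)\in\X$ for all $q$, Proposition~\ref{p:known}(ii) gives $T=\alt(\Omega)$.
\end{proof}

For linear groups, addition of vectors rules out the alternating case.

\begin{proposition}\label{p:comp}
Let $H\le\GL(V)$ be irreducible, and let $G\in\X$ be a subgroup that is $3$-equivalent to $H$ on $V$. Then every quasisimple subnormal subgroup $L$ of $H$ lies in~$\X$.
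\end{proposition}

\begin{proof}
Suppose that $T=L/Z(L)\notin\X$. By Clifford's theorem, $V$ has an irreducible $L$-submodule $U$ on which $L$ acts nontrivially. Then $D=\End_L(U)$ is a field, and $\dim_DU\ge2$ since $L$ is perfect. Let $P$ be the set of $1$-dimensional $D$-subspaces of $U$. The group $L$ fixes no point of $P$, and $L^P\cong T$.

Let $A$ be the stabilizer of $U$ in $N_H(L)$, and put $B=G\cap A$. The group $A$ acts $D$-semilinearly on $U$, so it acts on $P$. An element of $A$ that centralizes $L/Z(L)$ centralizes $L$, so it acts on $U$ as an element of $D$. Hence $A^P$ is almost simple with socle $T$. We claim that
\begin{equation}\label{e:pair}
H_{u,v}\le A\quad\text{whenever $u,v\in U$ are linearly independent over $D$.}
\end{equation}
Let $h\in H_{u,v}$. The irreducible $L^h$-module $U^h$ contains $u$ and $v$, so $v=ua$ for some $a$ in the $\F_p$-span of $L^h$. If $L^h\ne L$, then $[L,L^h]=1$, as distinct quasisimple subnormal subgroups commute. Then $a$ commutes with $L$ and maps $U=u\,\F_pL$ onto $v\,\F_pL=U$. So $v\in uD$, a contradiction. Thus $L^h=L$, and $U^h=U$ because both are irreducible $L$-modules containing $u$. This proves~\eqref{e:pair}.

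By~\eqref{e:pair} and Lemma~\ref{l:transfer}, the groups $B$ and $A$ are $3$-equivalent on $P$. By Lemma~\ref{l:as}, we have $T\cong\alt(n)$ with $n\ge25$, and every point stabilizer of $A^P$ fixes a letter. So there is an $A$-equivariant map $f\colon P\to\{1,\dots,n\}$. We regard $f$ as a function on the nonzero vectors of $U$. Its $n$ fibres then have a common size $c$.

There are $nc(nc-1)$ triples $(u,v,u+v)$ of nonzero vectors of $U$. Any two entries determine the triple, so $f$ takes equal values on two specified entries for at most $nc^2$ triples. Since $nc-1>3c$, we can choose $u$ and $v$ so that $f(u)$, $f(v)$, $f(u+v)$ are distinct. Choose a nonzero $w\in U$ on which $f$ takes a fourth value.

The group $S=H_{u,v,w}$ lies in $A$ by~\eqref{e:pair}, and it fixes four distinct letters. By~\eqref{e:fact} we have $A=SB$. As $A$ is $4$-transitive on the letters, so is $B$. Proposition~\ref{p:known}(ii) now gives $T\le B^P\in\X$, a contradiction.
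\end{proof}

\subsection{Normalizers of groups of class two}

\begin{proposition}\label{p:class2}
Let $r$ be a prime, and let $R\le\GL(W)$ be an irreducible nonabelian $r$-group such that $R/Z(R)$ is elementary abelian. Then $\aut(R)\in\X$, or the normalizer $Y$ of $R$ in $\GL(W)$ has a base of size $3$.
\end{proposition}

\begin{proof}
Put $Z=Z(R)$ and $F=\End_R(W)\cong\F_q$. Then $Z\le C_Y(R)=F^\times$, so $Z$ is cyclic and $r\le|Z|<q$. The module $W$ is faithful and absolutely irreducible over $F$, and $r\ne p$. Since $R/Z$ is abelian, $|R:Z|=(\dim_FW)^2$, see~\cite[Theorem~2.31]{I}. Write $\dim_FW=r^m$. Then $R$ is generated by $2m+1$ elements and $|R|\le q^{2m+1}$, so
\[
|Y|\le|F^\times|\,|\aut(R)|\le q^{(2m+1)^2+1}.
\]

For $g\in Y$, let $\kappa(g)$ be the codimension of $C_W(g)$ divided by $\dim W$. Since $[g,x]=g^{-1}g^x$, we have $\kappa([g,x])\le2\kappa(g)$ for all $x\in R$. Let $g\ne1$. If $g\in F^\times$, then $\kappa(g)=1$. If $g\in R\setminus Z$, then some $[g,x]$ is a nontrivial element of $Z$, so $\kappa(g)\ge1/2$. If $g$ is any other element, then some $[g,x]$ is a nontrivial element of $R$, so $\kappa(g)\ge1/4$.

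Thus each nonidentity element of $Y$ fixes at most $|W|^{9/4}$ of the $|W|^3$ triples of vectors. So $Y$ has a base of size $3$ if $|Y|\le|W|^{3/4}$, and in particular if
\[
(2m+1)^2+1\le\tfrac34\,r^m.
\]
This inequality holds for $(r,m)=(2,9)$, $(3,5)$, $(5,3)$, $(7,2)$, $(17,1)$, and it remains true when $r$ or $m$ is increased. The cases left over are
\begin{equation}\label{e:small}
r=2,\ m\le8;\qquad r=3,\ m\le4;\qquad r=5,\ m\le2;\qquad 7\le r\le13,\ m=1.
\end{equation}
The orders of $2,3,5,7,11,13$ modulo $19$ are $18,18,9,3,3,18$. So in each of these cases $\aut(R/Z)\cong\GL_{2m}(r)$ has order prime to $19$, and lies in $\X$. The automorphisms of $R$ that act trivially on both $R/Z$ and $Z$ form an abelian group, and $\aut(Z)$ is abelian. Hence $\aut(R)\in\X$.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

Since $G^{(k)}\le G^{(4)}$, it is enough to show that if $G\le H\le\sym(\Omega)$ are $4$-equivalent and $G\in\X$, then $H\in\X$. Take a counterexample with $|\Omega|$ least. Then $|\Omega|\ge25$. Minimality and Lemma~\ref{l:path} give the following.

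\begin{itemize}
\item[$(*)$] Let $H$ act on a set $\Gamma$ with $|\Gamma|<|\Omega|$ and $H^\Gamma\notin\X$, and let $\alpha\in\Omega$. Then $|\Gamma|\ge25$, and some $2$-element subset of $\Gamma$ is invariant under none of the groups $H_{\alpha,\beta}$, $\beta\in\Omega$.
\end{itemize}

\subsection{Reduction to the affine case}

Suppose that $H$ is not primitive. Then it preserves a partition $\Pi$ with $1<|\Pi|<|\Omega|$; if $H$ is intransitive, take an orbit and its complement. By Lemma~\ref{l:reduce}(i) and minimality, $H^\Pi$ lies in $\X$, and so do the groups induced on the classes by their stabilizers. The kernel of $H$ on $\Pi$ embeds in the direct product of the latter groups. So $H\in\X$, a contradiction.

Suppose that $H$ preserves a product decomposition $\Omega=\Delta^m$, and let $\Gamma$ be the set of coordinates. The group $H_{\alpha,\beta}$ preserves the set of coordinates in which $\alpha$ and $\beta$ differ. For fixed $\alpha$ this can be any $2$-element subset of $\Gamma$, so $H^\Gamma\in\X$ by~$(*)$. The kernel of $H$ on $\Gamma$ embeds in a direct product of $m$ groups acting on $\Delta$, and these lie in $\X$ by Lemma~\ref{l:reduce}(ii) and minimality. Again $H\in\X$, a contradiction.

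So $H$ is primitive and preserves no product decomposition. The group $G$ is not $4$-transitive, for otherwise $G\ge\alt(\Omega)$ and $H\in\X$. By Proposition~\ref{p:known}(i), $\soc(H)=\soc(G)\in\X$.

Suppose that $\soc(H)=T^m$ with $T$ nonabelian simple, and let $\Gamma$ be the set of its simple factors. The kernel of $H$ on $\Gamma$ embeds in $\aut(T)^m\in\X$. So $H^\Gamma\notin\X$ and $m\ge25$, and $H$ is of diagonal type by Proposition~\ref{p:known}(iii). Thus $\Omega$ is the set of cosets $\alpha(t_1,\dots,t_m)$ of the diagonal subgroup $\alpha$ of $T^m$. An element of $H_\alpha$ applies one automorphism of $T$ to all the entries $t_i$, and permutes the entries as it permutes $\Gamma$. The partition of $\Gamma$ defined by $t_i=t_j$ depends only on the coset $\beta=\alpha(t_1,\dots,t_m)$, so it is preserved by $H_{\alpha,\beta}$. Take two prescribed entries equal to some $t\ne1$, and all the others equal to $1$. The two classes have sizes $2$ and $m-2>2$, so $H_{\alpha,\beta}$ preserves the prescribed pair. This contradicts~$(*)$.

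\subsection{The affine case}

Now $\Omega=V$ is a vector space over $\F_p$ and $H=V\rtimes H_0$, where $H_0\le\GL(V)$ is irreducible and $H_0\notin\X$. The zero stabilizer $G_0\in\X$ is $3$-equivalent to $H_0$ on $V$. By Clifford's theorem, $V$ is homogeneous for every normal subgroup of $H_0$, since otherwise the homogeneous components would give a product decomposition preserved by $H$.

Let $N$ be the smallest normal subgroup of $H_0$ with $H_0/N\in\X$. It is nontrivial and perfect. Among the normal subgroups of $H_0$ that lie in $N$ but not in $Z(N)$, choose a minimal one, $R$. Put $C=C_{H_0}(R)$. Since $N\not\le C$, we have
\begin{equation}\label{e:goal}
H_0/C\notin\X.
\end{equation}

Let $W$ be an irreducible $R$-submodule of $V$, and let $F$ be the field $\End_R(W)$. By homogeneity, $R$ is faithful on $W$. An element of $H_0$ that fixes a nonzero vector of $W$ leaves $W$ invariant, because it permutes the irreducible $R$-submodules. It normalizes $R$, so it acts $F$-semilinearly on $W$.

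The group $Z=Z(R)$ embeds in $F^\times$. So it is cyclic, and the perfect group $N$ centralizes it. Hence $Z\ne R$. By the choice of $R$, every normal subgroup of $H_0$ properly contained in $R$ lies in $Z$. In particular, $R/Z$ is a chief factor of $H_0$, and there are two cases.

\medskip
\emph{Case 1: $R/Z$ is an elementary abelian $r$-group.} Then $R$ is nilpotent. Its Sylow $r$-subgroup is normal in $H_0$ and does not lie in $Z$, so it equals $R$. By~\eqref{e:goal} we have $\aut(R)\notin\X$. So Proposition~\ref{p:class2} gives a base $x\in W^3$ for the normalizer of $R$ in $\GL(W)$. The stabilizer $(H_0)_x$ leaves $W$ invariant, and therefore acts trivially on $W$. Since $R$ is faithful on $W$, it follows that $(H_0)_x\le C$. By~\eqref{e:fact} we get $H_0=CG_0$, which contradicts~\eqref{e:goal}.

\medskip
\emph{Case 2: $R/Z$ is a direct product of nonabelian simple groups.} Then $R'\not\le Z$, so $R$ is perfect. Hence it is a central product of quasisimple groups $L_1,\dots,L_t$, which are permuted by $H_0$. By Proposition~\ref{p:comp}, each $L_i$ lies in $\X$, and so does $\aut(L_i)$. Let $H$ act on $\Gamma=\{L_1,\dots,L_t\}$ through $H/V\cong H_0$. Modulo $C$, the kernel of $H_0$ on $\Gamma$ embeds in $\prod_i\aut(L_i)$. So $H^\Gamma\notin\X$ by~\eqref{e:goal}.

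As $W$ is an absolutely irreducible module for a central product, we have
\[
W=W_1\otimes_F\dots\otimes_FW_t,
\]
where $L_i$ acts on the factor $W_i$ and its $F$-span is $\End_F(W_i)$. Here $\dim_FW_i\ge2$, so $t<|\Omega|$. Choose linearly independent $a_i,b_i\in W_i$, and put
\[
v=(a_1\otimes a_2+b_1\otimes b_2)\otimes a_3\otimes\dots\otimes a_t.
\]
The $FL_i$-submodule generated by $v$ is isomorphic to $W_i\oplus W_i$ for $i=1,2$, and to $W_i$ for $i>2$. The group $H_{0,v}$ acts semilinearly on $W$, so it preserves the set of those $L_i$ for which this submodule is reducible. That set is $\{L_1,L_2\}$. The same construction works for every $2$-element subset of $\Gamma$. This contradicts~$(*)$ with $\alpha=0$, and the theorem is proved.\qed

\section{Concluding remarks}\label{s:end}

\subsection{}
The alternating groups in Lemma~\ref{l:as} do occur, since $\mathrm{PGL}_2(q)$ and $\sym(q+1)$ are $3$-equivalent. This pair is not accounted for in Proposition~4.3 of the arXiv version of~\cite{PSV}, which is stated for arbitrary permutation groups. The last two paragraphs of the proof of Proposition~\ref{p:comp} exclude it for linear groups, which is the case needed.

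\subsection{}
We used only that the complete class $\X$ contains the solvable groups, $\sym(24)$, the groups $\GL_{2m}(r)$ with $(r,m)$ as in~\eqref{e:small}, and the groups $\PSL_2(q)$. The last family is needed only at the end of Lemma~\ref{l:as}, and it can be dropped. Indeed, for $q\ge24$ a $3$-transitive subgroup of $\mathrm{P\Gamma L}_2(q)$ contains $\PSL_2(q)$, by~\cite[Tables~7.3 and~7.4]{C}. Also, $r^{2m}\le2^{16}$ in~\eqref{e:small}. So the conclusion of Theorem~\ref{t:main} holds for every complete class that contains the solvable groups and $\sym(2^{16})$.

One such class, for $d\ge2^{16}$, is the class $\Gamma_d$ of groups whose nonabelian composition factors embed in $\alt(d)$. It is complete because every nonabelian simple section of $\alt(d)$ embeds in $\alt(d)$. In~\cite[Section~5.3]{PSV} it is shown that $\Gamma_d$ is preserved by $k$-closures for $k\ge15$ and $d\ge24$, and it is asked whether $k\ge4$ suffices. We obtain a positive answer for large $d$.

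\begin{corollary}
If $d\ge2^{16}$ and $k\ge4$, then the $k$-closure of a permutation group in $\Gamma_d$ lies in $\Gamma_d$.
\end{corollary}

To extend this to all $d\ge24$, it would be enough to show that in the cases~\eqref{e:small} the conclusion $H_0/C\in\Gamma_d$ still holds in Case~1. We have not done this.

\end{document}
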